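\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Num}{\mathrm{Num}}
\newcommand{\eo}{e_{\mathrm{orb}}}
\newcommand{\ii}{\mathrm{i}}

\title{The automorphism groups of surfaces of general type\\ with $p_g=0$ and $K^2=7$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that a smooth minimal complex surface of general type with $p_g=0$ and $K^2=7$ has at most ten automorphisms. Exactly one such surface has ten, and we give its equation. If the automorphism group is not cyclic, then it is $\Z_2^2$, or it is $\Z_2\times\Z_4$ and the surface is an Inoue surface. This extends Y.~Chen's classification of $\Z_2^2$-actions to all non-cyclic groups and to all groups of order at least ten.
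\end{abstract}

\section{Introduction}
Let $S$ be a smooth minimal complex surface of general type with $p_g=0$ and $K_S^2=7$. The first examples are due to Inoue \cite{In}, and further ones were found through their involutions. In \cite{C2}, Chen considers a subgroup $\{1,g_1,g_2,g_3\}\cong\Z_2^2$ of $\Aut(S)$. He proves that the fixed curves $R_i$ of the $g_i$ satisfy $R_i^2=-1$, and that $(K_SR_1,K_SR_2,K_SR_3)$ is one of the following:
\begin{enumerate}[\upshape (a)]
\item $(7,5,5)$, and $S$ is an Inoue surface;
\item $(5,5,3)$, and $S$ belongs to the family of \cite{C1};
\item $(5,3,1)$, and $(R_1R_2,R_1R_3,R_2R_3)=(1,3,1)$.
\end{enumerate}
Surfaces in case (c) were later constructed by Rito \cite{Ri} and by Chen and Shin \cite{CS1}. Chen \cite{C3} showed that every involution is central in $\Aut(S)$, and that the automorphism group of an Inoue surface is $\Z_2^2$ or $\Z_2\times\Z_4$, both of which occur. Single involutions are studied in \cite{MP1,LS,CSZ,CS2,CCSZ}. For the whole group, Xiao's general theorem \cite{Xi} gives $|\Aut(S)|\le 7\cdot42^2$.

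Here we make no assumption on the group.

\begin{thm}\label{thm:main}
Let $S$ be a smooth minimal complex surface of general type with $p_g=0$ and $K_S^2=7$. Then one of the following holds:
\begin{enumerate}[\upshape (1)]
\item $\Aut(S)\cong\Z_2^2$, and $S$ is in case {\upshape(a)}, {\upshape(b)} or {\upshape(c)};
\item $\Aut(S)\cong\Z_2\times\Z_4$, and $S$ is an Inoue surface;
\item $\Aut(S)\cong\Z_{10}$, and $S$ is the surface of Example~\ref{exa:ten};
\item $\Aut(S)$ is cyclic of order at most $9$.
\end{enumerate}
In particular $|\Aut(S)|\le10$, with equality for exactly one surface up to isomorphism.
\end{thm}

Thus the trichotomy (a)--(c) holds as soon as some non-cyclic group acts faithfully on $S$. The involution of the surface in (3) has eleven isolated fixed points and an irreducible fixed curve, a type for which \cite{CSZ} lists no example. We do not decide which of the groups in (4) occur.

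The proof runs as follows. In Section~2 we determine the fixed loci of automorphisms of odd prime order, and exclude many cyclic groups whose nontrivial elements all have the same fixed locus. Section~3 contains the example. In Section~4 we treat groups of odd order, and then go through the known types of involutions. The use of the rank three lattice $\Num(S)$ follows \cite{C2,C3}. Combining the orbifold Bogomolov--Miyaoka--Yau inequality with discriminants of exceptional lattices is an idea taken from \cite{DMP,HK}.

\paragraph{Notation and conventions}
We write $K=K_S$, $\equiv$ for numerical equivalence and $e$ for the Euler number. A divisor $D$ on $S$ has \emph{degree} $KD$ and \emph{type} $(KD,D^2)$. Let $g$ have order $n$ and put $\zeta=e^{2\pi\ii/n}$. An eigenvector of $g^*$ with eigenvalue $\zeta^a$ has \emph{weight} $a\in\Z_n$. An isolated fixed point has two cotangent weights $(a,b)$, and a fixed curve has a conormal weight $\lambda$. We put $c_a=\cot(\pi a/n)$. A cyclic group is \emph{semifree} if it acts trivially on $\Num(S)$ and all its nontrivial elements have the same fixed locus.

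\section{Automorphisms of surfaces with $p_g=0$ and $K^2=7$}
\subsection{General facts}
We have $q(S)=0$ and $e(S)=5$, and $|2K|$ is base point free \cite{Re}. The lattice $\Num(S)$ is unimodular of rank $3$, and $K^\perp$ is the unique even negative definite binary lattice of discriminant $7$. Hence there is an orthogonal basis $H,E_1,E_2$ with $H^2=1$, $E_i^2=-1$ and $K\equiv3H-E_1-E_2$. Put $E_3=H-E_1-E_2$. If $aH-b_1E_1-b_2E_2$ has type $(d,s)$, then
\begin{equation}\label{eq:lat}
2(d^2-7s)=(2a-3b_1-3b_2)^2+7(b_1-b_2)^2 .
\end{equation}
In particular, if $3$ divides $d^2-7s$, then so does $18$.

\begin{lem}\label{lem:lat}
\begin{enumerate}[\upshape (a)]
\item The classes of type $(1,-1)$ are $E_1,E_2,E_3$. Those of type $(0,-2)$ are $\pm(E_1-E_2)$, and they are orthogonal to no nonzero isotropic class. The types $(3,-3)$ and $(4,-2)$ do not occur.
\item An automorphism $g$ either is numerically trivial and has $e(\Fix\,g)=5$, or exchanges $E_1$ and $E_2$ and has $e(\Fix\,g)=3$. In the second case the only invariant classes of type $(d,-1)$ with $1\le d\le7$ are $E_3$ and $K-2E_3$.
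\item If $C$ is an irreducible curve of positive genus, then $K-5C$ is not numerically equivalent to an effective divisor.
\end{enumerate}
\end{lem}
\begin{proof}
Parts (a) and (b) follow from \eqref{eq:lat} and the topological Lefschetz formula. In (c) we may assume $KC=1$, so $C\equiv E_i$. Then $L(K-5C)<0$ for $L=H$ or $L=2H-E_1-E_2$. Both classes are nef. Indeed, if an irreducible curve $\Gamma$ has degree $d$ and $L\Gamma=-x<0$, projection to the span of $K$ and $L$ gives
$\Gamma^2\le-\frac12(L^2d^2+2(KL)dx+7x^2)<-d-2$, contradicting adjunction.
\end{proof}

The imaginary and real parts of the holomorphic Lefschetz formula \cite{AS} for $g\neq1$ are
\begin{gather}
\sum_P(c_a+c_b)+\sum_Ce(C)c_\lambda=0,\label{eq:im}\\
-\sum_Pc_ac_b+\sum_CC^2(1+c_\lambda^2)=4-e(\Fix\,g),\label{eq:re}
\end{gather}
where $P$ runs over the isolated fixed points and $C$ over the fixed curves. By the theorem of Chowla and Okada \cite{Ok}, the $c_a$ with $0<a<n/2$ and $(a,n)=1$ are linearly independent over $\Q$.

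\begin{lem}\label{lem:pair}
\begin{enumerate}[\upshape (a)]
\item If all fixed curves of $g$ are elliptic and every weight is a unit or $n/2$, then the unit weights at the isolated fixed points split into pairs $\{a,-a\}$.
\item Let $n\in\{12,15,18,21,27\}$. It is impossible that three weights are all equal to $n/3$, or all to $-n/3$, while every other weight is a unit or $n/2$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) is immediate from \eqref{eq:im}. In (b), \eqref{eq:im} would express $3c_{n/3}=\sqrt3$ as an integral combination of the $c_a$ with $a$ a unit congruent to $1$ modulo $3$. These numbers are independent, and their sum is $2\sqrt3$ for $n=12,15,21$ and $3\sqrt3$ for $n=18,27$.
\end{proof}

We use the following facts on curves without comment. If an automorphism of $S$ induces a translation on a smooth elliptic curve, the order of the translation divides the degree of the curve. On a curve of genus $2$, an involution has $2$ fixed points, or $6$ if it is hyperelliptic. Automorphisms of order $3,4,5$ have $4,2,3$ fixed points, with opposite weights for order $4$. The orders $7$ and $9$ do not occur, and every group of order $4$ contains the hyperelliptic involution.

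For a projective surface $Y$ with quotient singularities, put $\eo(Y)=e(Y)-\sum_y(1-1/|\pi_1^{\mathrm{loc}}(y)|)$. If $K_Y$ is nef, then $K_Y^2\le3\eo(Y)$, and there is a logarithmic version of this inequality \cite{KNS,La}. If $-K_Y$ is nef, then $\eo(Y)\ge0$ \cite{KM}. The \emph{discriminant} of a singular point is that of its exceptional lattice.

\begin{lem}\label{lem:mmp}
Let $Y$ have quotient singularities, $p_g=q=0$ and Picard number $\rho$. Suppose that $\nu$ of its singular points have discriminant divisible by $n$, and that $\nu(1-1/n)>\rho+2$. Then $Y$ has a $\PP^1$-fibration.
\end{lem}
\begin{proof}
Run the minimal model program. A contracted curve becomes a $(-1)$-curve on the minimal resolution and passes through at most two singular points. If it passes through two whose discriminants are divisible by $n$, expanding the determinant shows that the new point has the same property. After $j$ steps we therefore have $\eo\le\rho+2-j-(\nu-j)(1-1/n)<0$. So the program ends neither with a nef canonical class nor with a log del Pezzo surface.
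\end{proof}

\subsection{Fixed loci}
In the rest of this section $G=\langle g\rangle$ is semifree of order $n$. Its fixed locus consists of a curve $R$ and $\nu=5-e(R)$ isolated points. Let $\pi\colon S\to Y=S/G$ be the quotient and $T$ the torsion subgroup of the Weil class group of $Y$.

Contracting two disjoint smooth rational curves of $S$ would give a surface with nef canonical class, $K^2\ge7$ and $\eo\le2$. So $R$ has at most one rational component, and $\nu$ is odd and at least $3$.

\begin{lem}\label{lem:tors}
The order of $T$ is divisible by $n^{(\nu-3)/2}$. Suppose that $Y$ has a $\PP^1$-fibration whose multiple fibers have multiplicities $\mu_j$. Put $\mu=\mathrm{lcm}(\mu_j)$ and $\delta=-2+\sum(1-1/\mu_j)$, and let $F\subset S$ be the preimage of a general fiber. Then
\[\mu\mid n,\qquad |T|=\mu^{-1}\textstyle\prod\mu_j,\qquad 2\delta\,KF\le7,\qquad\delta\mu\le1,\]
and $|T|>n^{(\nu-3)/2}$ if $\mu<n$.
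\end{lem}
\begin{proof}
On the minimal resolution of $Y$, the exceptional lattice has discriminant $n^\nu$. Its orthogonal complement $\Lambda$ contains the lattice of norms $\pi_*\Num(S)\cong\Num(S)(n)$, of discriminant $n^3$, with some index $i$. By unimodularity, the exceptional lattice has index $i\,n^{(\nu-3)/2}$ in its primitive closure. This index divides $|T|$.

Now consider the fibration. The $n$-th multiple of a Weil divisor on $Y$ is Cartier, and the resolution has no multiple fibers, so $\mu_j\mid n$. A Weil divisor which is numerically proportional to a fiber is linearly equivalent to a vertical one, hence to a combination of the fibers divided by their multiplicities. This gives $|T|$. If $i=1$, the Weil divisors span the dual lattice $\frac1n\Lambda$, which contains $\frac1n$ times the fiber; then $\mu=n$.

The curve $F$ is connected, because it has no rational component and so contains points of total ramification. If $\delta>0$, a suitable base change gives an \'etale cover of $S$ without multiple fibers. Its relative canonical class is nef \cite{Ar}, which yields $2\delta KF\le K^2$. Finally, $F/\mu$ is an integral isotropic class, so $2\mu\mid KF$. The integer $\delta\mu$ is thus at most $7/4$.
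\end{proof}

\begin{prop}\label{prop:five}
If $n$ is an odd prime or $n\in\{4,6,9\}$, then $\nu\le5$ or $(n,\nu)=(3,7)$.
\end{prop}
\begin{proof}
Otherwise Lemma~\ref{lem:mmp} gives a $\PP^1$-fibration, and $|T|$ is divisible by $n^2$, and by $27$ if $n=3$. For odd $n$, the condition $\delta\mu\le1$ allows at most two multiple fibers, or the multiplicities $(3,3,3)$. So $|T|\le\max(n,9)$, which is too small. For $n=6$, three of the $\mu_j$ are even and three are divisible by $3$, so $\delta\mu\ge3$. For $n=4$, Lemma~\ref{lem:tors} leaves only $(4,4,4)$, with $KF=8$. This contradicts the Hurwitz formula $KF=3RF-8$.
\end{proof}

For $n=3$, let $\nu_0,\nu_1,\nu_2$ count the points with weights $(1,2),(1,1),(2,2)$. Then \eqref{eq:re} reads
\begin{equation}\label{eq:three}
\nu_0-\nu_1-\nu_2+4R^2=-3 .
\end{equation}

\begin{prop}\label{prop:prime}
Let $n$ be an odd prime. Then $\nu=5$ or $(n,\nu)=(3,7)$.
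\begin{enumerate}[\upshape (a)]
\item If $\nu=5$ and $n\le7$, all components of $R$ are elliptic and $KR\le2$. For $n=3$ we have $\nu_1=\nu_2=2-KR$.
\item If $\nu=7$, then $KR\le3$, and $R$ consists of a curve of genus $2$ and at most one elliptic curve. Moreover $\nu_0,\nu_1,\nu_2\le4$.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose $\nu=3$. Then $R$ consists of a rational curve, to which we give the weight $1$, and elliptic curves. For $|x|,|y|\le c_1$ we have $-xy\le c_1^2-c_1|x+y|$. So \eqref{eq:im} gives $-\sum c_ac_b\le c_1^2$, whereas \eqref{eq:re} gives $-\sum c_ac_b\ge 1+2c_1^2$.

Let $\nu=5$, so that $R^2=-KR$. The average of $c_a^2$ over $a\ne0$ is $(n-2)/3$. Averaging \eqref{eq:re} over $G\setminus\{1\}$ gives $(n+1)KR\le5n-7$. For $n\le7$ this means $KR\le3$, and then $KR\le2$ by Lemma~\ref{lem:lat}(a). A rational component would be a $(-2)$-curve disjoint from a component of type $(2,0)$, which the same lemma excludes. The values of $\nu_1,\nu_2$ follow from \eqref{eq:im} and \eqref{eq:three}.

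Let $\nu=7$, so that $R^2=2-KR$. By \eqref{eq:three} we have $KR\le4$, and $KR\ne4$ by Lemma~\ref{lem:lat}(a). Either $R$ is as stated, or it consists of two curves of types $(3,1)$ and $(0,-2)$. In the latter case contract the $(-6)$-curve in $\pi(R)$. Lemma~\ref{lem:mmp}, with $\rho=2$ and eight points, then gives an isotropic class orthogonal to the $(-2)$-curve, which is impossible. Finally, \eqref{eq:im} and \eqref{eq:three} give $(\nu_0,\{\nu_1,\nu_2\})=(2,\{2,3\})$ or $(4,\{1,2\})$.
\end{proof}

\subsection{Exclusion of semifree groups}
\begin{prop}\label{prop:curves}
If $\nu=5$ and $R\ne0$, then $n$ is not a prime $\ge11$ and $n\notin\{14,15,18,21,25,27,35,49\}$.
\end{prop}
\begin{proof}
Suppose otherwise. Let $\ell$ be the largest prime factor of $n$, and write $n=\ell^rm$ with $\ell\nmid m$. In each case $n-3m\ge6$. The $\ell$-part of $T$ defines an abelian cover $Y'\to Y$, unramified in codimension one. Its group $A$ has order divisible by $\ell^r$. The normalized fiber product $S'$ of $S$ and $Y'$ is connected because $R\ne0$. It is \'etale over $S$, the group $G\times A$ acts on it, and $G$ fixes the preimage of $R$ pointwise.

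Choose a component $C$ of $R$ of positive genus, and choose $g$ so that $C$ has weight $1$. Write the character of $G$ on $\sum(-1)^jH^0(\Omega^j_{S'})$ as $\chi=\sum\chi_wt^w\in\Z[t]/(t^n-1)$.

\emph{Step 1: $\chi_w=0$ for $6\le w<n$.} A form of weight $w$ vanishes to order at least $w-1\ge5$ over $C$. Eigenforms for $A$ descend to forms on $S$ twisted by a torsion line bundle. Lemma~\ref{lem:lat}(c) excludes $2$-forms, also for $w=n$. For a $1$-form, let $Z\ge5C$ be its divisor of zeros. A line subsheaf of $\Omega_S^1$ is not big \cite{Bo}, so $Z^2\le0$. The number of isolated zeros is $5-KZ+Z^2\ge0$. Since $KZ-Z^2$ is even, we get $KZ\le4$, a contradiction.

\emph{Step 2: $\chi_0=1$.} We must show that $q(Y')=0$. Since $K\cdot\pi^*K_Y=7-(n-1)KR<0$, the surface $Y'$ is ruled. If it were irregular, its Albanese pencil would descend to a $\PP^1$-fibration on $Y$ with at least three multiplicities divisible by $\ell$. As $\delta\mu\le1$, these would be $(3,3,3)$ or $(3,3,6)$. Then $|T|=9$, although $n$ divides $|T|$.

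\emph{Step 3: $\ell$ divides $(1-t^m)^3\chi$.} This function on $G$ vanishes at the identity, and we compute it elsewhere by the Lefschetz formula. After multiplication by $(1-t^m)^3$, each local term becomes an integral polynomial in $t$ which vanishes at $t=1$. The curves contribute $|A|$ times such a polynomial. The points over an isolated fixed point $P$ have a common stabilizer $G_P\subset G$, whose index divides $|A|$. They contribute $|A|\cdot1_{G_P}$ times such a polynomial, where $1_{G_P}$ is the indicator function. Now $[G:G_P]1_{G_P}$ is a character. So the contribution is divisible by $\ell$ unless $[G:G_P]=|A|$. In that case $|G_P|=m$ and the contribution is zero.

By Steps 1 and 2, the constant term $\chi_0-3\chi_{n-m}+3\chi_{n-2m}-\chi_{n-3m}$ of $(1-t^m)^3\chi$ equals $1$. This contradicts Step 3.
\end{proof}

\begin{prop}\label{prop:isolated}
If $n\ge11$ is odd, then $R\ne0$.
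\end{prop}
\begin{proof}
Suppose that $G$ has just five fixed points.

\emph{Step 1: the weights.} By Lemma~\ref{lem:pair}(a), the points form cycles in which the weights are $(-a_i,a_{i+1})$. Take as few cycles as possible. Then different cycles share no weight, even up to sign. By \eqref{eq:re}, $\sum c_{a_i}c_{a_{i+1}}=-1$ for every nontrivial element of $G$. If there were a cycle of length one, we could normalize its weight to $1$, and the sum would be at least $c_1^2-4c_2^2>0$.

Suppose that there are two cycles $(a_1,a_2,a_3)$ and $(a,b)$. Put $s=a_1+a_2+a_3$ and $u=a-b$. The addition formulae for the sine and cosine give
\[|1+t^u|\prod|1-t^{a_i}|=|1-t^s|\,|1-t^a|\,|1-t^b|\]
for all $n$-th roots of unity $t\ne1$. The left side never vanishes, so $s$ is a unit. Comparing norms shows that $t^u\ne1$, so $u$ is a unit. By Franz's independence lemma for the numbers $|1-t^j|$ \cite{Fr}, the multisets $\{2u,a_1,a_2,a_3\}$ and $\{u,s,a,b\}$ agree up to signs. So the cycles share a weight, a contradiction.

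Thus there is one cycle $(a_0,\dots,a_4)$. Put $s=\sum a_i$ and $u_i=s-2(a_{i-1}+a_{i+1})$. Clearing denominators gives $t^s-t^{-s}=\sum(t^{u_i}-t^{-u_i})$ in $\Z[t]/(t^n-1)$. Hence $-s,u_0,\dots,u_4$ split into opposite pairs. We may assume $u_1=s$, that is, $a_0=-a_2$. Since the $a_i$ are nonzero, $u_0$ is paired with $u_3$, that is, $a_3=a_2+a_4$. Normalizing $a_2=1$, we obtain the weights
\[P_1:(1,z),\quad P_2:(1,-z),\quad P_3:(-1,1+y),\quad P_4:(-1-y,y),\quad P_5:(-y,-1).\]
By symmetry we may take $1\le y,z\le(n-1)/2$.

\emph{Step 2: reduction to four cases.} By the Lefschetz formula, the character of $H^0(2K)$ is
\[\frac{t^{-1}+t^y+t^{-1-y}-t^2-t^{2+z}-t^{2-z}}{1-t}=\sum_{j=-1}^1t^j+\sum_{j=-1-y}^{1+z}t^j-\sum_{j=2-z}^{y-1}t^j .\]
Its coefficients are nonnegative, so $y\le z+2$. No $P_i$ is a base point, so the weights $-2$, $2+2z$, $-2-2y$ and $2y$ occur. The first three give $z\le3$, $n\le3+y+2z$ and $n\le3+2y+z$. For $(n,y,z)=(11,3,3)$ the weight $2y$ is missing, and for $(13,4,3)$ the weight $-2-2y$ is missing. There remain
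\[\mathrm A=(11,4,2),\qquad\mathrm B=(11,4,3),\qquad\mathrm C=(11,5,3),\qquad\mathrm D=(13,5,3).\]

\emph{Step 3: invariant curves of small degree.} Let $\Gamma$ be an irreducible invariant curve of degree $d\le5$. The index theorem gives $p_a(\Gamma)\le d$. For a branch of $\Gamma$ at a point with weights $(a,b)$, let $u$ be the weight of its parameter and $i,j$ the orders of the two eigencoordinates on it. Then $(a,b)=(iu,ju)$ in $\Z_n$. The Lefschetz formula on the normalization gives
\begin{equation}\label{eq:branch}
\sum1/u=0,\qquad d=-\sum(i+j)\qquad\text{in }\Z_n .
\end{equation}
A singular branch is a cusp with $\{i,j\}$ one of $\{2,3\},\{2,5\},\{2,7\},\{2,9\},\{3,4\},\{3,5\}$. The possible branches, written $u_{i,j}$ with $i\le j$ reduced modulo $n$, are as follows.
\begin{center}\footnotesize
\begin{tabular}{c|l|l|l|l}
&A&B&C&D\\\hline
$P_1$&$1_{1,2}\ 2_{1,6}$&$1_{1,3}\ 3_{1,4}$&as in B&$1_{1,3}\ 3_{1,9}\ 8_{2,5}$\\
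$P_2$&$1_{1,9}\ 3_{3,4}\ 4_{3,5}\ 6_{2,7}\ 9_{1,5}$&$1_{1,8}\ 4_{2,3}\ 6_{2,5}\ 8_{1,7}$&as in B&$1_{1,10}\ 7_{2,7}\ 9_{3,4}\ 10_{1,4}$\\
$P_3$&$5_{1,2}\ 10_{1,6}$&as in A&$2_{3,5}\ 3_{2,7}\ 6_{1,9}\ 7_{3,4}\ 10_{1,5}$&$6_{1,2}\ 12_{1,7}$\\
$P_4$&$2_{2,3}\ 3_{2,5}\ 4_{1,7}\ 6_{1,8}$&as in A&$5_{1,1}$&$5_{1,4}\ 7_{1,10}\ 10_{2,7}\ 11_{3,4}$\\
$P_5$&$7_{1,3}\ 10_{1,4}$&as in A&as for $P_3$&$4_{2,3}\ 8_{1,8}\ 12_{1,5}$
\end{tabular}
\end{center}
By the Hurwitz formula and \eqref{eq:branch}, either $n=11$ and $\Gamma$ is smooth of type $(5,3)$ with three fixed points, or $\Gamma$ is rational with two fixed branches of opposite weights. The table, \eqref{eq:branch} and $p_a\le d$ leave the following rational curves with $d\le4$, where $P_iP_j$ indicates the fixed points on the curve:
\begin{center}
\begin{tabular}{ll}
A, D:&$(1,-3)$ at $P_1P_3$;\quad $(3,-5)$ at $P_1P_5$;\\
B:&$(0,-2)$ at $P_1P_3$;\quad $(2,-4)$ at $P_1P_5$;\quad $(2,-2)$ at $P_2P_5$;\\
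C:&$(1,-3)$ at $P_1P_3$;\quad $(1,-3)$ at $P_1P_5$;\quad $(2,0)$ at $P_2P_4$.
\end{tabular}
\end{center}
In case B there is no rational one with $d=5$.

Let $\widetilde Y$ be the minimal resolution of $Y$. For each listed curve $d+\sum(i+j)=n$, so it becomes a $(-1)$-curve on $\widetilde Y$. It meets once each of the two exceptional curves given by the vectors $(i,j)$. These $(-1)$-curves are disjoint, since $\Gamma\Gamma'<n$ by the index theorem. Two curves of the same kind satisfy $\Gamma\Gamma'\ge\Gamma^2+n$. By the index theorem again, each kind occurs at most once, except that $(3,-5)$ may occur twice.

\emph{Step 4: conclusion.} Counting exceptional curves gives $K_{\widetilde Y}^2=-8,-7,-10,-9$ in cases A, B, C, D. Let $L$ be the pullback of the nef class $nK_Y$, and put $M=K_{\widetilde Y}+L/r$. Then
\[M^2=K_{\widetilde Y}^2+7(n+2r)/r^2 .\]
Contract successively $(-1)$-curves on which the direct image of $L$ has degree $d<r$. Each contraction increases $M^2$ by $(1-d/r)^2$ and does not decrease the degrees of other curves. When no such curve is left, $M$ is nef by the cone theorem. So the total increase is at least $-M^2$.

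Take $r=5$. Then $-25M^2=53,28,103,64$ in the four cases, and only listed curves and exceptional curves can be contracted. In cases A and D we can contract at most the curve of degree $1$, the $(-2)$-curve over $P_3$, and two curves of degree $3$. So $25M^2$ increases by at most $2\cdot16+2\cdot4=40$. In case C we can contract at most the three listed curves and the four curves over $P_2$, with increase at most $2\cdot16+5\cdot9=77$. In case B, if $S$ has no $(-2)$-curve, the increase is at most $18$. All these are too small.

Finally, suppose in case B that the $(-2)$-curve $\Gamma_0$ exists. The curve of type $(2,-4)$ would meet it only at $P_1$, with contact $3$. Their union $\Delta$ would be connected and not negative definite, with $e(S\setminus\Delta)=2$. This violates the logarithmic inequality $K^2\le3e(S\setminus\Delta)$.

A curve of type $(5,3)$ has $\Gamma\Gamma_0=1$ by \eqref{eq:lat}. If invariant, it contains exactly one of $P_1,P_3$, with $u=3$ or $u=5$ respectively. The first equation of \eqref{eq:branch} leaves only the weights $5,4,10$ at $P_3,P_4,P_5$, and then the second equation fails. So we may take $r=6$, for which $-M^2=91/36$. Only $\Gamma_0$, the $(-2)$-curve over $P_3$ and the curve of type $(2,-2)$ can be contracted. The increase is at most $2+4/9=88/36$, a contradiction.
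\end{proof}

\section{Example}
\begin{exa}[A surface with an automorphism of order ten]\label{exa:ten}
Put $w=(z-1)^2$, $v=s-1$ and
\begin{align*}
\Phi(z,s)={}&-9w^4+4(z^2+28z+16)w^3v+10z^3(5z+16)w^2v^2+4z^5(13z+12)wv^3+15z^8v^4\\
={}&15z^8s^4-4z^5(2z^3+14z^2+11z-12)s^3\\
&-2z^3(8z^5-64z^4+104z^3-308z^2+295z-80)s^2\\
&-4(40z^5+10z^4-14z^3-73z^2+68z-16)s+288z^3-544z^2+344z-73 .
\end{align*}
The polynomial $f(x,t)=t^6\Phi(x/t^2,t^5)$ defines a curve $B\subset\PP^1\times\PP^1$ of bidegree $(8,11)$. We claim that the minimal model $S$ of the double cover
\[y^2=(t^5-1)f(x,t)\]
is of general type with $p_g=0$ and $K^2=7$. With $\beta=e^{2\pi\ii/5}$, the map $(x,t,y)\mapsto(\beta^2x,\beta t,-\beta^3y)$ is then an automorphism of $S$ of order $10$.

\emph{Singularities.} The weighted initial form of $\Phi$ at $(1,1)$ is
\[-9w^4+180w^3v+210w^2v^2+100wv^3+15v^4 ,\]
which is irreducible over $\Q$ by Eisenstein's criterion at $5$. So $(1,1)$ is an ordinary $[4,4]$-point, with $\delta$-invariant $12$. Moreover, a rational factor of $\Phi$ vanishing there has degree $4$ in $s$, so $\Phi$ is irreducible over $\Q$. It is absolutely irreducible because $(0,73/64)$ is a smooth rational point.

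The Newton polygon of $\Phi$ has vertices $(0,0)$, $(3,0)$, $(8,2)$, $(8,4)$, $(5,3)$, $(0,1)$ and $12$ interior points. Hence $\Phi=0$ has no other singularity in the torus. The singularities of $B$ in the torus are therefore five $[4,4]$-points $(\beta^{2j},\beta^j)$, tangent to the fibers $t=\beta^j$. The restrictions of $f$ to the four boundary lines are
\[16x^3(18-x^5),\qquad t^6(64t^5-73),\qquad48x^5+64,\qquad15t^{10}-8t^5-16 .\]
So the only further singularity is the origin. It is an ordinary $[3,3]$-point, since $\Phi(z,0)$ has distinct roots.

\emph{Invariants.} The branch curve has bidegree $(8,16)$, five $[5,5]$-points and one $[3,3]$-point. The canonical resolution has $\chi(\mathcal O)=22-5\cdot4-1=1$. Its canonical forms correspond, after removing the five fibers, to forms of bidegree $(2,1)$ vanishing at the six singular points. Only the multiples of $x^2t-1$ vanish at the five points in the torus, so $p_g=0$.

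The resolved branch curve contains eleven $(-2)$-curves. Contract the $(-1)$-curves over them and call the result $S$. Then $2K_S$ corresponds to the class $D$ of bidegree $(4,7)$ with multiplicities $[2,2]$ at the five points and $[1,1]$ at the origin. This class is the sum of a general fiber $t=\mathrm{const}$ and the strict transforms of the irreducible curves
\[x^2t-2xt^3+1=0,\qquad x^2t^3-2x+t^2=0,\]
which have self-intersections $2$ and $0$. So $D$ is nef, $S$ is minimal of general type, and $K_S^2=D^2/2=7$.
\end{exa}

\section{Classification}
\subsection{Groups of odd order}
Automorphisms of odd order are numerically trivial. By Propositions \ref{prop:prime}, \ref{prop:curves} and \ref{prop:isolated}, no prime $p\ge11$ divides $|\Aut(S)|$.

\begin{lem}\label{lem:pp}
For odd $p$, the group $\Aut(S)$ has no subgroup $G\cong\Z_p^2$.
\end{lem}
\begin{proof}
Let $R$ be the union of the fixed curves $R_i$ of the subgroups of order $p$. By Proposition~\ref{prop:prime}, $G$ preserves each component of $R$. It acts on it with order $p$, because the pointwise stabilizer of a curve is cyclic. Each fixed point of $G$ lies on exactly two components.

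For $p\ge5$ the components are elliptic of degree at most $2$, so $R=0$ and $G$ has no fixed point. Then $p=5$, and $G$ permutes the five fixed points of any $g\ne1$ transitively. By Lemma~\ref{lem:pair}(a) their weights are $(a,-a)$, contradicting \eqref{eq:re}.

Let $p=3$ and let $f$ be the number of fixed points of $G$. Modulo $3$ we have $f=2$, and summing \eqref{eq:three} over the four subgroups gives $\sum R_i^2=0$. So $R^2=\sum R_i^2+2f$ is congruent to $1$. A component $C$ of genus $1$ or $2$ contains $3$ or $4$ fixed points, so $(K+R)C=3$ or $6$. Hence $KR\in\{2,5,8,11\}$. By \eqref{eq:lat}, $(KR)^2-7R^2$ is a nonnegative multiple of $18$, which gives $R^2-KR\le-4$ in each case.

But $(R-K)C=1,-1,2,0$ for $C$ of type $(1,-1),(2,-2),(2,0),(3,-1)$. So $R$ consists of four curves of type $(2,-2)$. Then $f=6$, a contradiction.
\end{proof}

\begin{prop}\label{prop:odd}
A subgroup of odd order of $\Aut(S)$ is cyclic of order at most $9$.
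\end{prop}
\begin{proof}
The Sylow subgroups are cyclic, so the group is supersolvable. It suffices to exclude the nonabelian group of order $21$, and elements $g$ of order $n\in\{15,21,25,27,35,49\}$. In the nonabelian group, an element of order $3$ fixes one of the five isolated fixed points of $\Z_7$. This is impossible, as the group has no faithful representation of dimension two.

Call a curve ramified if a nontrivial power of $g$ fixes it pointwise. Suppose that the subgroup of order $3$ fixes a curve $C$ of genus $2$. If $n=15$ or $21$, then $g$ fixes the seven isolated points by Proposition~\ref{prop:prime}(b), and acts nontrivially on $C$. So $e(\Fix\,g)\ge7$, which is absurd. If $n=27$, then $g^3$ fixes all ramified curves pointwise. So $\langle g^3\rangle$ is semifree with $\nu=7$, contradicting Proposition~\ref{prop:five}.

Hence all ramified curves are elliptic, and $g$ acts on each with order $1$ or $3$. Order $3$ occurs at most once, since $e(\Fix\,g)=5$, and then not at all, by Lemma~\ref{lem:pair}(b). Comparing Euler numbers shows that $\langle g\rangle$ is semifree. Propositions \ref{prop:curves} and \ref{prop:isolated} exclude this.
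\end{proof}

\subsection{Involutions with non-rational quotient}
Let $\sigma$ be an involution, with fixed curve $R$ and $k=KR+4$ isolated fixed points, which we call \emph{nodes}. Let $W$ be the minimal resolution of $S/\sigma$, with exceptional curves $N_0,\dots,N_{k-1}$, and let $B\subset W$ be the image of $R$. We quote \cite[Theorem~1.3, Propositions 2.7 and 3.4]{CSZ} and \cite[Theorem~1.3]{CS2}, which build on \cite{LS,MP1}.

\begin{thm}\label{thm:known}
The involution $\sigma$ is numerically trivial, $R^2=-1$, and one of the following holds.
\begin{enumerate}[\upshape (I)]
\item $k=5$, $W$ is minimal of general type, and $R=E$ is an elliptic curve of degree $1$.
\item $k=7$, $W$ is minimal properly elliptic, and $R=C$ or $R=C+E$, where $C$ has genus $2$ and $E$ is elliptic of degree $1$.
\item $k=9$, $K_W^2=-2$, and $W$ is birational to an Enriques surface.
\item $k=9$ or $11$, and $W$ has a $\PP^1$-fibration with fiber $F$ and $BF=12$ or $8$ respectively. The components of $R$ have positive genus, and the elliptic ones have degree $1$. One fiber $F_0$ contains a $(-1)$-curve $\Gamma$ with $\Gamma N_0=1$. Contracting $\Gamma+N_0$ leaves $(k-1)/2$ singular fibers $N_{2j-1}+2\Gamma_j+N_{2j}$, which we call special. If $k=11$ and $F_0$ is not special, then $F_0=\Gamma+N_0+Z$ with $B\Gamma=3$ and $BZ=5$.
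\end{enumerate}
\end{thm}

In this subsection and the next we assume that $\sigma$ is the only involution of $S$. If $\Aut(S)$ fixes a point and a tangent direction there, it is abelian. This applies when $R$ contains an invariant elliptic curve $E$ of degree $1$, since $|K|_E|$ is a single point. By Proposition~\ref{prop:odd}, $\Aut(S)$ is then cyclic, and its order is at most $8$ unless it has an element of order $10,12,14,16$ or $18$. Below $g$ denotes such an element and $n$ its order. For $n=12$ we put $h=g^3$ and $\theta=g^4$.

\begin{lem}\label{lem:I}
In case {\upshape(I)} we have $|\Aut(S)|\le8$.
\end{lem}
\begin{proof}
We begin with two observations.

(i) \emph{For $n=10,12$ it is impossible that $g$ fixes $E$ pointwise and all its weights are units.} Average \eqref{eq:re} over the generators. The average of $-\sum c_ac_b$ is at least $5$, respectively $7$. A point with $b\ne-a$ contributes at most $0$, respectively $1$. So some point has weights $(a,-a)$, and base point freeness gives an invariant section of $2K$. It vanishes to order at least $n-2$ on $E$. But $K-E$ is nef, as $K_W$ is, and $(K-E)(2K-(n-2)E)=16-2n<0$.

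(ii) \emph{An element of order $n\ge8$ satisfying the hypotheses of Lemma~\ref{lem:pair}(a) cannot act with order $2$ on an elliptic curve of degree $1$.} The four normal weights would be congruent modulo $n/2$, and there are at most two other weights to pair them with.

\emph{Orders $10,14,18$.} The subgroup $\langle\tau\rangle$ of odd prime order fixes $E$ pointwise. If $g$ is nontrivial on $E$, then $n=18$ and $g$ has order $3$ on $E$. Since $e(\Fix\,g^2)=5$, the element $g^2$ is trivial on any other curve in $\Fix\,\tau$. This contradicts Lemma~\ref{lem:pair}(b). So $g$ fixes $E$ and all five nodes.

Suppose that $\Fix\,\tau$ contains a second curve $C'$. If it is elliptic, it contains four nodes, contradicting (ii). If it has genus $2$, then $n=18$ and $C'$ contains two nodes. Either $g^2$ is trivial on $C'$, contradicting Proposition~\ref{prop:five}, or $e(\Fix\,g^2)\ge4+3$. Hence $\langle g\rangle$ is semifree, which (i) and Proposition~\ref{prop:curves} exclude.

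\emph{Order $16$.} Replace $g$ by its square, which is numerically trivial of order $8$. It has order at most $2$ on $E$, so by (ii) it generates a semifree group. Give $E$ the weight $1$, and let $m_j$ be the multiplicity of the weight $j$ in $H^0(2K)$. Subtracting the Lefschetz formulae for $2K$ and $K$ gives
\[\sum m_j\zeta^j=1-\zeta-\frac{\ii}{2}\sum_P\zeta^{a+b}(c_a+c_b),\]
and similarly for $g^2$ and $g^4$. The trace of $g^4$ is $2$, and that of $g^2$ has real part $1$. So $m_2+m_6=2$. For $g$ itself, each point contributes an element of $\Q(\sqrt2)$ or of $\Q\,\ii\sqrt2$. Comparing coefficients of $\zeta^2$ in the basis $1,\zeta,\zeta^2,\zeta^3$ gives $m_2=m_6$, so $m_2=1$. Only sections of weight $2$ are nonzero on $E$. Thus $|2K|$ has a base point, a contradiction.

\emph{Order $12$.} Suppose that $h$ is nontrivial on $E$. Then it fixes four points of $E$ and exactly one node. If $\theta$ is nontrivial on $E$, it fixes exactly two nodes. One of them is the node fixed by $h$, so $h$ fixes both. If $\theta$ is trivial on $E$, then $h$ fixes two points on a second curve of $\Fix\,\theta$, or else the two points where $\theta$ has weights $(1,1)$ and $(2,2)$. In each case $h$ fixes two nodes. Hence $h$ is trivial on $E$.

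An invariant curve $C'\ne E$ in $\Fix\,\theta$ contains two fixed points of $h$ and at least four of $\sigma$. So if $\Fix\,\theta$ contains any curve other than $E$, then $g$ is not numerically trivial, and $E\equiv E_3$. No invariant class of type $(1,-1)$ or $(2,0)$ is then orthogonal to $E$. Together with (i), this shows that $\theta$ is nontrivial on $E$.

By Lemma~\ref{lem:pair}(b), $\Fix\,\theta$ now contains a curve. So $\Fix\,g$ consists of three points of $E$. We normalize their weights to $(4,u)$ with $u\in\{1,5,9\}$. Then \eqref{eq:im} gives $u=5,9,9$. The last two points lie on one invariant curve $C'\subset\Fix\,\theta$, where $h$ has equal weights. So $C'$ is elliptic. Its class is invariant and differs from $E_3$, so it has degree $2$ and is the whole fixed curve of $\theta$.

The five fixed points of $g^2$ are the three points above and two nodes on $C'$. Thus $\langle h\rangle$ permutes freely the four isolated fixed points of $\theta$ outside $E$, which have weights $(1,2)$. On the minimal resolution $V$ of $S/\langle g^2\rangle$, the involution $\iota$ induced by $g$ exchanges two $A_2$-configurations and two $A_1$-configurations. It preserves the remaining exceptional curves.

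The anti-invariant lattice of $\iota$ in $\Num(V)$ therefore has rank $1+3=4$. It is negative definite and $2$-elementary, and it is even because it is orthogonal to $K_V$. So it is $A_1^{\oplus4}$ or $D_4$. In both, the vectors of square $-4$ form a root system of type $D_4$. The classes $\Delta-\iota\Delta$, with $\Delta$ exceptional, span a subsystem $A_2+A_1$. But $D_4$ has no such subsystem.
\end{proof}

\begin{lem}\label{lem:II}
In case {\upshape(II)} we have $|\Aut(S)|\le8$.
\end{lem}
\begin{proof}
All automorphisms are numerically trivial by Lemma~\ref{lem:lat}(b). Propositions \ref{prop:five} and \ref{prop:prime} show that
\begin{equation}\label{eq:faithful}
\text{only $1$ and $\sigma$ fix $R$ pointwise.}
\end{equation}
An element of order $4$ does not induce the hyperelliptic involution of $C$, since its fixed locus has Euler number $5$. If $n=16$ or $18$, then $g^4$, respectively $g^3$, therefore contradicts \eqref{eq:faithful}. So does an element of order $7$.

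An element of order $5$ has three fixed points on $C$, so it permutes five of the $N_j$ and preserves two. The five lie in distinct fibers of $W$, or in one fiber of type $I_{10}$. The other two lie in further fibers, of total Euler number at least $3$. This contradicts $e(W)=12$.

Let $n=12$. If $R=C+E$, then $h$ is nontrivial on exactly one component, by \eqref{eq:faithful} and $e(\Fix\,h)=5$. If $R=C$, it is nontrivial on $C$. Suppose that $\theta$ is nontrivial on $C$. Then $\Fix\,g^2$ consists of four points of $C$, one node, and $E$ if present. So $e(\Fix\,g)\le3$ if $h$ is nontrivial on $C$, and $e(\Fix\,g)=9$ otherwise. Both are impossible.

Hence $\Fix\,g^2$ consists of $C$, three points of $E$ and four nodes. If $h$ is nontrivial on $E$, then $e(\Fix\,g)\le3$. So $h$ is trivial on $E$ and fixes two points of $C$ and three nodes. As $g$ already has five fixed points on $R$, these nodes form a $\theta$-orbit, and $h$ has the same weights at all three. Then \eqref{eq:re} for $h$ reads $\pm3-2=-1$, which is false.

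This settles the case $R=C+E$. If $R=C$, then $\Aut(S)/\sigma$ is a subgroup of $\Aut(C)$ without the hyperelliptic involution, so its order divides $6$. It remains to exclude $\Aut(S)/\sigma\cong\mathfrak S_3$.

An element $\theta$ of order $3$ would preserve exactly one $N_j$. So $\mathfrak S_3$ preserves a fiber of $W$, and $\theta$ acts trivially on the base. Being conjugate to its inverse, $\theta$ acts trivially on the $1$-form of a general fiber, so it is a translation. A translation of order $3$ permutes components only in fibers of type $I_{3j}$ (possibly multiple), $IV$ or $IV^*$. The Euler number of such a fiber is at least twice the number of $N_j$ in it. The six curves moved by $\theta$ thus exhaust $e(W)=12$, leaving no room for the seventh.
\end{proof}

\begin{lem}\label{lem:III}
In case {\upshape(III)}, $\Aut(S)$ is a $2$-group of order at most $8$.
\end{lem}
\begin{proof}
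An Enriques surface has at most eight disjoint $(-2)$-curves, since $\eo\ge0$. So the map from $W$ to its minimal model contracts a $(-1)$-curve $\Gamma$ and one of the $N_j$, say $N_0$. The group $\Aut(S)$ preserves both, hence is abelian. We obtain an Enriques surface $X$ with eight nodes and an invariant smooth point $P$. From $K_W\equiv2\Gamma+N_0$ and $K_WB=6$ we get $B\Gamma=3$. So the image $B'\subset X$ of $B$ has $B'^2=16$, and its tangent cone at $P$ is a triple line.

By \cite[Theorem~4.1]{MP2}, $X=(D_1\times D_2)/A$, where $A\cong\Z_2^2$ or $\Z_2^3$ acts faithfully on two elliptic curves with rational quotients. The map $\varphi\colon X\to\PP^1\times\PP^1$ is an $A$-cover branched on four lines of each ruling. Two of the four carry the nodes, and the other two give double fibers of the Enriques surface. As $X$ has Picard number $2$, its automorphisms permute the two rulings and respect these pairs. An automorphism of $\PP^1$ preserving two pairs of points has order at most $2$. Hence $\Aut(X)$ and $\Aut(S)$ are $2$-groups.

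Suppose that $n=16$, so that $g$ has order $8$ on $X$. Then $g$ exchanges the rulings, $g^2$ is nontrivial on both factors, and $1\ne g^4\in A$. Since $B'$ is invariant with square $16$, we get $|A|=8$ and $B'\equiv\varphi^*\mathcal O(1,1)$. This is a linear equivalence. Indeed, the nodes form an even set \cite[Lemma~4.2]{MP2}, so both sides are divisible by $2$ in the Picard group of the Enriques surface, while its canonical class is not.

The point $\varphi(P)$ lies on a branch line of each ruling. Choose coordinates $w,w'$ vanishing there, on which $g^2$ acts by $-1$, and such that the branch lines are at $0,\infty,\pm1$. Let $\alpha_j,\alpha_j'$ generate the inertia groups of $w=j$ and $w'=j$. They are the elements of $A$ which are not translations of $D_1$, respectively $D_2$. The two elements common to both lists belong to the lines carrying nodes.

We have $g^4=\alpha_0+\alpha_0'$, since $g$ exchanges these generators of the stabilizer of $P$. If the nodes lay over $\pm1$, this sum would be $\alpha_1$ or $\alpha_{-1}$. That is impossible, because conjugation by $g^2$ exchanges those two. So $\alpha_0=\alpha_\infty'$ and $\alpha_\infty=\alpha_0'$.

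Near $P$ we have coordinates $x=\sqrt w$, $y=\sqrt{w'}$, and $g^4=-1$. The equation of $B'$ is odd. The four characters of $A$ which are nontrivial on $g^4$ each occur once in $H^0(\varphi^*\mathcal O(1,1))$. After a choice of the sign of $w'$, the equation is therefore
\begin{multline*}
x\Bigl(a\sqrt{(1-x^2)(1-y^2)}+b\sqrt{(1+x^2)(1+y^2)}\Bigr)\\
+y\Bigl(c\sqrt{(1-x^2)(1+y^2)}+d\sqrt{(1+x^2)(1-y^2)}\Bigr).
\end{multline*}
A triple point requires $a=-b$ and $c=-d$. The cubic term is then $bx(x^2+y^2)+dy(x^2-y^2)$. It is a cube only if $d^2=3b^2$ and $b^2=-3d^2$, that is, $b=d=0$. This is a contradiction.
\end{proof}

\subsection{Involutions with rational quotient}
\begin{lem}\label{lem:IV}
In case {\upshape(IV)}, $\Aut(S)$ is cyclic and has no element of order $12$, $14$, $16$ or $18$.
\end{lem}
\begin{proof}
Let $\widetilde\Gamma\subset S$ be the curve over $\Gamma$; it has square $-1$. Suppose that some automorphism is not numerically trivial. Then $k=9$ and $K-R\equiv2E_3$. The class $D=\widetilde\Gamma-E_3$ and half the pullback of $F$ are isotropic, orthogonal to $\widetilde\Gamma$, and have product $1$. So $\widetilde\Gamma$ is a characteristic vector, as is $E_3$. Then $D$ is divisible by $2$, which is absurd. Hence $\Aut(S)$ preserves $\widetilde\Gamma$, its node and the fibration, and so is cyclic.

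The image of $\Aut(S)$ on the base has order at most $5$, since it acts freely on at least two of the special fibers. An element $\tau\ne1$ of odd order acts nontrivially on the base. Otherwise it fixes all nodes, so $e(R^\tau)=e(R)$ and $\tau$ fixes $R$ pointwise. This is impossible, as $BF>2$. So $n\ne14,18$.

If $h$ has order $4$ and is trivial on the base, it fixes two points of a general fiber of $W$. Hence
\begin{equation}\label{eq:split}
R=R'+R'',
\end{equation}
where $R'$ is the fixed curve of $h$ and has degree $2$ over the base, and $R''$ has degree $10$ or $6$.

If $n=12$, then $g$ has order $3$ on the base, and \eqref{eq:split} applies. The element $\theta$ fixes $k-6$ nodes, hence $11-k$ points of $R$. At least two of these lie on $R'$. So $k=9$ and $\theta$ acts freely on $R''$. As $-4\le e(R'')\le0$, the curve $R''$ is elliptic of degree $1$, and this is impossible.

If $n=16$, then \eqref{eq:split} applies to $h=g^4$. The degree of $R''$ over the base is not divisible by $4$, so $g^2$ fixes a point of $R''$ over $F_0$. If $g^2$ is trivial on the base, then $h$ fixes all nodes, and $e(\Fix\,h)>k+e(R')\ge5$. Otherwise $g$ has order $4$ both on the base and on $R'$. Then $R'$ is unramified over the two fixed points of the base. So $g^2$ fixes four points of $R'$, a point of $R''$ and a node, but no curve. Both cases contradict Lemma~\ref{lem:lat}(b).
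\end{proof}

\begin{prop}\label{prop:unique}
Suppose that in case {\upshape(IV)} there is an automorphism $\tau$ of order $5$. Then $S$ is the surface of Example~\ref{exa:ten} and $\Aut(S)\cong\Z_{10}$.
\end{prop}
\begin{proof}
The element $\tau$ permutes five special fibers. So $k=11$ and $F_0=\Gamma+N_0+Z$. It fixes one node, hence exactly four points of $B$. Choose $\tau$ and a coordinate $t$ on the base so that $t$ has weight $1$ and $F_0$ lies over $t=0$. Contract $\Gamma+N_0$ to a point $P$, and take eigencoordinates $x,t$ there such that $x/t^2$ is a coordinate on $\Gamma$. Note that $B$ is transversal to every pointwise fixed curve.

Suppose that $\tau$ is nontrivial on $\Gamma$. Then $B$ meets $\Gamma$ in one point, with contact $3$, so $x/t^2$ has weight $2$ and $x$ has weight $4$. Thus $\tau$ is nontrivial on $Z$. No point of $B\cap Z$ is fixed, since contact $5$ would give $t$ the weight $0$. The other three fixed points lie on the smooth fiber $F_\infty$. So this fiber is pointwise fixed, and it meets $B$ in eight fixed points, which is absurd.

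Hence $\Gamma$ is pointwise fixed, $x$ has weight $2$, and three of the four points lie on $\Gamma$. At the fourth, $B$ has contact $3$ or $8$ with $F_\infty$, so the coordinate on $F_\infty$ has weight $3$. A decomposition \eqref{eq:split} would give two fixed points on $B\cap F_\infty$. So there is no element of order $4$, and $\Aut(S)\cong\Z_{10}$.

In each special fiber contract, equivariantly, $\Gamma_j$ and one of the two $(-2)$-curves. The two choices differ by five elementary transformations, so we may arrive at a Hirzebruch surface $\mathbb F_m$ with $m$ even. The image of $B$ has square $176$, five $[4,4]$-points and a $[3,3]$-point at $P$. As in Example~\ref{exa:ten}, $p_g=0$ means that no curve of the class $D$ with $DF=2$ and $D^2=4$ contains these six points. So $h^0(D)\le6$ and $m\le2$. On $\mathbb F_2$, the fiber weights along the negative section over $t=0$ and $t=\infty$ would differ by $\pm2$, but both equal $\pm2$. Hence $m=0$.

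We may now take $\tau(x,t)=(\beta^2x,\beta t)$ and $P=(0,0)$. The five points do not lie on $x=0$ or $x=\infty$, again because $p_g=0$. So we may assume that $(1,1)$ is one of them. The equation of $B$ has bidegree $(8,11)$, and its monomials $x^it^j$ satisfy $2i+j\in\{6,11,\dots,26\}$. It is thus $t^6\Phi(x/t^2,t^5)$, where $\Phi$ is supported in the Newton polygon of Example~\ref{exa:ten}.

The $[4,4]$-point gives $\Phi=\sum a_j(z)w^{4-j}v^j$ with $\deg a_j\le2j$. The conditions on the coefficients of $s^4,s^3,s^2$ give
\[a_2=z^3(b_1z+b_2),\qquad a_3=z^5(b_3z+b_4),\qquad a_4=b_5z^8 .\]
The coefficients of $s$ and $1$ have degrees at most $5$ and $3$. These eight conditions determine $a_0$ and $a_1$, and leave the equations
\begin{align*}
4b_1+3b_2-20b_3-10b_4+56b_5&=0,&4b_1+b_2-12b_3-2b_4+24b_5&=0,\\
5b_1+4b_2-35b_3-20b_4+126b_5&=0,&b_1+b_2-9b_3-4b_4+30b_5&=0 .
\end{align*}
Their solutions are the multiples of $(50,160,52,48,15)$. So the branch curve is that of Example~\ref{exa:ten}, and it determines $S$.
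\end{proof}

\subsection{Commuting involutions}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $S$ has at most one involution, the preceding subsections give (3) or (4). Otherwise, by \cite[Theorem~1.2]{C3}, the involutions are central, and $S$ is in one of the cases (a)--(c). Case (a) is \cite[Theorem~1.4]{C3}. We show that $\Aut(S)\cong\Z_2^2$ in the other two.

In case (b), by \cite[Example~3.3]{C2}, the resolution of $S/\Z_2^2$ has a $\PP^1$-fibration with the following properties. The image of $R_1$ is $F_b+\Gamma$, where $F_b$ is a smooth fiber and $\Gamma+E$ is a fiber. A third fiber contains the two $(-2)$-curves belonging to $g_2$. The images $B_2,B_3$ of $R_2,R_3$ are smooth rational curves, with
\[B_2\Gamma=3,\qquad B_3\Gamma=B_2B_3=1,\qquad B_3F_b=4 .\]
The branch curve and $\Gamma+E+B_2+B_3$ have only nodes.

Let $\alpha\in\Aut(S)/\Z_2^2$ have prime order. It preserves three fibers, so it is trivial on the base and hence nontrivial on $\Gamma$. It fixes $\Gamma\cap E$ and $\Gamma\cap B_3$, so it permutes $\Gamma\cap B_2$ freely and has order $3$. On $B_3$ it fixes $B_3\cap\Gamma$, $B_3\cap B_2$ and a point of $B_3\cap F_b$. So it fixes $B_3$ pointwise. Then it fixes four points of a general fiber, which is absurd.

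In case (c), the $R_i$ span $\Num(S)\otimes\Q$, and their intersection numbers give $K-R_1\equiv2R_3$. So $g_1$ is of type (III), while $g_2$ is of type (II). The proofs of \eqref{eq:faithful} and of the fact that $\Aut(S)$ is a $2$-group in Lemma~\ref{lem:III} use only that the involution is central.

The involution $g_1$ has $R_2(R_1+R_3)=2$ fixed points on $R_2$. So $R_2$ has no elliptic component of degree $1$, and is a curve of genus $2$ on which $g_1$ is not hyperelliptic. The $2$-group $\Aut(S)/g_2$ acts faithfully on $R_2$ and fixes $R_1\cap R_2$, so it is cyclic. Its involution is not hyperelliptic, so its order is $2$.

Finally, the surface of Example~\ref{exa:ten} has an automorphism of order $10$, so it is in case (3).
\end{proof}

\end{document}
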